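\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\QP}{QP}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bs}{\mathbf s}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The quantum van der Waerden inequality]{The sharp exponent in the quantum van der Waerden inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polynomial order of the smallest quantum permanent of a separable doubly stochastic operator on $\C^n\otimes\C^n$: the minimum is $n^{1/2+o(1)}e^{-n}$. Gurvits conjectured in 2002 that it equals $n!/n^n$, and the inequality of Anari and Oveis Gharan gives the lower bound $e^{-n}$. We prove the conjectured bound up to a fixed power of $\log n$. As an application, we find the worst ratio between the capacity and the quantum permanent of a separable operator to the same accuracy. The exact conjecture remains open.
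\end{abstract}

\maketitle

\section*{Introduction}

The theorem of Egorychev \cite{Eg} and Falikman \cite{Fa}, conjectured by van der Waerden, says that a doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n$. Gurvits \cite{G3} extended it to mixed discriminants, as Bapat \cite{Ba} had conjectured. This paper concerns the next extension, in which both the rows and the columns are noncommutative.

Write an operator $\rho$ on $\C^n\otimes\C^n$ as a block matrix $(B_{ij})_{1\le i,j\le n}$. Its \emph{quantum permanent} is
\[
\QP(\rho):=\sum_{\sigma\in S_n}\sgn(\sigma)\,
\frac{\partial^n}{\partial t_1\cdots\partial t_n}
\det\bigl(t_1B_{1\sigma(1)}+\dots+t_nB_{n\sigma(n)}\bigr).
\]
We call $\rho\succeq0$ \emph{doubly stochastic} if its partial traces satisfy $\tr_1\rho=\tr_2\rho=I$. We call it \emph{separable} if it is a finite sum
\begin{equation}\label{sep}
\rho=\sum_i\alpha_i\,x_ix_i^*\otimes y_iy_i^*,
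\qquad \alpha_i>0,\quad \|x_i\|=\|y_i\|=1.
\end{equation}
In the separable case one has, by \cite{G1},
\begin{equation}\label{QPsep}
\QP(\rho)=\sum_{i_1<\dots<i_n}\alpha_{i_1}\cdots\alpha_{i_n}
|\det(x_{i_1},\dots,x_{i_n})|^2\,|\det(y_{i_1},\dots,y_{i_n})|^2.
\end{equation}
Thus $\QP(\rho)$ is a weighted count of the common bases of two linear matroids. It is a mixed discriminant when the $x_i$ are coordinate vectors, and a permanent when the $y_i$ are coordinate vectors as well.

Let $\beta(n)$ be the minimum of $\QP$ over all separable doubly stochastic operators. The choice $\rho=I/n$ gives
\[
\beta(n)\le \frac{n!}{n^n}\sim\sqrt{2\pi n}\,e^{-n}.
\]

\begin{conj}[Gurvits {\cite[Section 4]{G1}, \cite[Conjecture 6.1]{G3}}]\label{conj}
For every $n$, one has $\beta(n)=n!/n^n$.
\end{conj}

Gurvits settled the case $n=2$ and showed that, without separability, the quantum permanent can vanish for $n=3$. The inequality of Anari--Oveis Gharan \cite[Theorem 1.1]{AO} for pairs of real stable polynomials gives
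\[
\QP(\rho)\ge\prod_i(1-\alpha_i)^{1-\alpha_i}\ge e^{-n};
\]
see also the independent work of Straszak--Vishnoi \cite{SV}. This identifies the exponential rate of $\beta(n)$. It does not detect the factor $\sqrt n$, because the product is $O(e^{-n})$ for every decomposition of $I/n$. Recently, Gurvits--Leake \cite{GL} proved the conjectured bound when the linear map on matrices associated with $\rho$ is positive semidefinite for the trace inner product. They list the general case as open, and record the Anari--Oveis Gharan estimate as the available lower bound.

\medskip
\noindent\textbf{Main results.}
We show that the factor $\sqrt n$ is always present, up to logarithms.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that, for every $n\ge2$ and every separable doubly stochastic operator $\rho$ on $\C^n\otimes\C^n$,
\[
\QP(\rho)\ge\frac{c}{(\log n)^{42}}\cdot\frac{n!}{n^n}.
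\]
In particular,
\[
\lim_{n\to\infty}\frac{\log\bigl(e^n\beta(n)\bigr)}{\log n}=\frac12.
\]
\end{thm}

\begin{rem}
Theorem \ref{main} settles the power of $n$ in Conjecture \ref{conj}, but it falls short of the conjecture itself by the factor $c(\log n)^{-42}$. We have not optimized the number $42$.
\end{rem}

The \emph{capacity} of $\rho$ is
\[
\Capa(\rho):=\inf\bigl\{\det\tr_1\bigl(\rho(X\otimes I)\bigr):X\succ0,\ \det X=1\bigr\}.
\]
Gurvits \cite{G1,G2} proved that $\QP(\rho)\le\Capa(\rho)$ for separable $\rho$. Theorem \ref{main} gives a converse, which is optimal at $\rho=I$ up to the logarithmic factor.

\begin{cor}\label{cor}
For $n\ge2$, every separable operator $\rho$ on $\C^n\otimes\C^n$ satisfies
\[
\QP(\rho)\ge\frac{c}{(\log n)^{42}}\cdot\frac{n!}{n^n}\,\Capa(\rho).
\]
\end{cor}

\noindent\textbf{Proof idea and organization of the paper.}

\emph{Proof idea.}
We lower the dimension by compressing $\rho$ to $x_i^\perp\otimes y_i^\perp$, and we restore the normalization by operator scaling. To second order, the cost of rescaling is an effective resistance. An analogue of Foster's theorem on electrical networks \cite{Fo} shows that an average step gains a factor $e^{1/(2n)}$ over the rate $e^{-1}$. These gains multiply to $\sqrt n$.

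The second-order estimate is valid only when $\rho$ is small on $x_i\otimes y_i$. To arrange this, we pass to a partition function which allows unmatched directions, and we minimize its ratio to a suitably perturbed capacity. The first-order conditions at a minimizer play the part of London's theorem \cite{Lo} in the proof for permanents. Together with a Rayleigh inequality, they force the required smallness for every $i$.

\emph{Organization of the paper.}
Section \ref{sec1} collects the facts about scaling and about the partition function. In Section \ref{sec2} we compare the partition function with the quantum permanent, estimate a single compression, study the extremal problem, and prove Theorem \ref{main}.

\section{Operator scaling and the partition function}\label{sec1}

Throughout, $c$ and $C$ denote positive absolute constants whose values may change. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

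\subsection{Operator scaling}
For a pair $w=(U,V)$ of Hermitian $n\times n$ matrices, put
\[
D_w=U\otimes I-I\otimes V,\qquad
\rho_w=e^{D_w/2}\rho\,e^{D_w/2},\qquad
\chi(w)=\tr U-\tr V.
\]
Scaling preserves separability, and $\QP(\rho_w)=e^{\chi(w)}\QP(\rho)$. By polar decomposition, two successive scalings amount to one scaling followed by unitary changes of basis in the two factors, and the values of $\chi$ add. If $\rho$ is doubly stochastic, then $\tr\rho D_w=\chi(w)$.

\begin{thm}[Gurvits {\cite[Theorem 4.7]{G2}}]\label{scaling}
If $\rho$ is positive definite, then $\rho_w$ is doubly stochastic for some $w$.
\end{thm}

We measure the size of a scaling with the function $h(u)=e^u-1-u\ge0$. For $0<\delta\le1$, it satisfies
\begin{equation}\label{h}
\begin{gathered}
h(u)=(e^{u/2}-1)^2+2h(u/2),\qquad |u|\le1+h(u),\\
\min(|u|,\delta)^2\le2e^\delta h(u),\qquad
\delta|u|\le Ch(u)\quad\text{if }|u|\ge\delta.
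\end{gathered}
\end{equation}
Given $0<\varepsilon<1/4$ and $\sigma\succeq0$, define
\[
\sigma^\flat=\sigma-\varepsilon\,\sigma^2/\|\sigma\|_2,\qquad 0^\flat=0.
\]
Then $(1-\varepsilon)\sigma\preceq\sigma^\flat\preceq\sigma$.

\begin{lemma}\label{pen}
Let $\sigma\succeq0$ and $\cE=\tr\sigma h(D_w)$. Then
\begin{gather}
\bigl|\,\|\sigma_w\|_2^{1/2}-\|\sigma\|_2^{1/2}\bigr|\le\cE^{1/2},\label{pen1}\\
\tr\sigma_w-\varepsilon\|\sigma_w\|_2\ge\tr\sigma^\flat(I+D_w)+(1-4\varepsilon)\cE.\label{pen2}
\end{gather}
The two sides of \eqref{pen2} agree to first order at $w=0$.
\end{lemma}

\begin{proof}
Assume $\sigma\ne0$ and put $\Lambda=e^{D_w/2}-I$. By \eqref{h}, $\|\Lambda\sigma^{1/2}\|_2^2\le\cE$. Since $\|\sigma_w\|_2^{1/2}$ is the Schatten $4$-norm of $(I+\Lambda)\sigma^{1/2}$, the triangle inequality gives \eqref{pen1}.

Next let $H=2\sigma^{1/2}\Lambda\sigma^{1/2}$. Then $\|H\|_2^2\le4\|\sigma\|_2\cE$, and \eqref{h} gives $\tr\sigma H\le\tr\sigma^2D_w+\|\sigma\|_2\cE$. Hence
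\begin{align*}
\|\sigma_w\|_2=\|\sigma^{1/2}e^{D_w}\sigma^{1/2}\|_2
&\le\|\sigma+H\|_2+\cE
\le\|\sigma\|_2+\frac{2\tr\sigma H+\|H\|_2^2}{2\|\sigma\|_2}+\cE\\
&\le\|\sigma\|_2+\frac{\tr\sigma^2D_w}{\|\sigma\|_2}+4\cE.
\end{align*}
As $\tr\sigma_w=\tr\sigma(I+D_w)+\cE$, this proves \eqref{pen2}. Its two sides are smooth and equal at $w=0$, so their derivatives agree there.
\end{proof}

\subsection{The partition function}
A \emph{state} of dimension $n$ is a triple $\bs=(\rho,X,Y)$, where $\rho$ is as in \eqref{sep} and $X,Y\succeq0$ are $n\times n$ matrices. Let $\partial_x$ be the derivative in $X$ along $xx^*$, and $\partial_y$ the derivative in $Y$ along $yy^*$. Define
\[
F(\rho,X,Y)=\prod_i\bigl(1+\alpha_i\partial_{x_i}\partial_{y_i}\bigr)\det X\det Y.
\]
For diagonal data this is the monomer--dimer partition function of a bipartite graph \cite{HL}. All terms in its expansion are nonnegative, and $F(\rho,0,0)=\QP(\rho)$ by \eqref{QPsep}.

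Because $\partial_x^2\det X=0$, the product may be replaced by $\exp(\sum_i\alpha_i\partial_{x_i}\partial_{y_i})$. Thus $F$ is a polynomial in $(\rho,X,Y)$ which does not depend on the decomposition \eqref{sep}. For invertible $P_1,P_2$ and $P=P_1\otimes P_2$,
\begin{equation}\label{cov}
F(P\rho P^*,P_1XP_1^*,P_2YP_2^*)=|\det P_1\det P_2|^2F(\rho,X,Y).
\end{equation}
In particular, $F(\bs_w)=e^{\chi(w)}F(\bs)$, where
\[
\bs_w=(\rho_w,\ e^{U/2}Xe^{U/2},\ e^{-V/2}Ye^{-V/2}).
\]
The derivative of $F$ in $\rho$ along $xx^*\otimes yy^*$ is $\partial_x\partial_yF$. For a unit vector $x$, the number $\partial_x\det X$ is the determinant of the compression of $X$ to $x^\perp$. Therefore, for unit vectors $x,y$,
\begin{equation}\label{minor}
\partial_x\partial_yF(\bs)=F(\bs'),
\end{equation}
where $\bs'$ is the state of dimension $n-1$ obtained by compressing $\rho$, $X$, $Y$ to $x^\perp\otimes y^\perp$, $x^\perp$, $y^\perp$.

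\begin{lemma}[Rayleigh inequality]\label{ray}
At every state with $X,Y\succ0$, one has $F\,\partial_x\partial_yF\ge\partial_xF\,\partial_yF$.
\end{lemma}

\begin{proof}
A real polynomial is \emph{real stable} if it has no zero with all variables in the open upper half-plane. The multiaffine polynomial
\[
\det\Bigl(X+uxx^*+\sum_iu_ix_ix_i^*\Bigr)\det\Bigl(Y-vyy^*-\sum_iv_iy_iy_i^*\Bigr)
\]
is real stable. The operators $1-\alpha_i\partial_{u_i}\partial_{v_i}$ preserve real stability, and so does setting a variable equal to zero, provided the result is nonzero; see \cite{LS} and \cite[Section 2.1]{AO}. Hence $F+u\,\partial_xF-v\,\partial_yF-uv\,\partial_x\partial_yF$ is real stable. A real stable polynomial $a_0+a_1u+a_2v+a_3uv$ satisfies $a_1a_2\ge a_0a_3$ by \cite[Theorem 5.6]{Br}, and this is the claim.
\end{proof}

\section{Lower bounds for the quantum permanent}\label{sec2}

\subsection{Comparison with the partition function}
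Call $\rho$ \emph{regular} if $\rho=(1-\delta)\rho_0+\delta I/n$, where $\rho_0$ is separable and doubly stochastic and $0<\delta\le1$. By continuity, it suffices to bound $\QP$ on regular operators. For such $\rho$ and $0<t<1$, put
\begin{equation}\label{Theta}
\Theta(t)=\inf_w\Bigl\{\log F\bigl(t\rho_w,(1-t)I,(1-t)I\bigr)+nt-t\chi(w)\Bigr\}.
\end{equation}
The next lemma is a continuous version of the argument of Anari--Oveis Gharan \cite{AO}. A related differential inequality for matchings is due to Csikv\'ari \cite{Cs}.

\begin{lemma}\label{interp}
The infimum in \eqref{Theta} is attained at some $w_t$. The function $\Theta$ is locally Lipschitz, and
\[
\Theta'(t)\ge\tr\rho\,h(D_{w_t})\quad\text{a.e.},\qquad
0\le\Theta(t)\le n+\log\QP(\rho).
\]
\end{lemma}

\begin{proof}
Substituting $X=(1-t)e^{-U}$ and $Y=(1-t)e^V$, we get from \eqref{cov}
\[
\Theta(t)=nt+2n(1-t)\log(1-t)
+\inf_{X,Y\succ0}\bigl\{\log F(t\rho,X,Y)-(1-t)\log(\det X\det Y)\bigr\}.
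\]
Let $\zeta_j$ be the sum of the $j$-th largest eigenvalues of $\log X$ and $\log Y$. Regularity gives $F(t\rho,X,Y)\ge F(t\delta I/n,X,Y)$. Expanding the right side in eigenbases of $X$ and $Y$, we see that the expression in braces is at least
\[
n\log(t\delta/n)+\min(t,1-t)\sum_j|\zeta_j|.
\]
It is invariant under $(X,Y)\mapsto(uX,Y/u)$, and $\zeta_1-\zeta_n$ bounds the logarithms of both condition numbers. So the infimum can be taken over a compact set, locally uniformly in $t$. This gives attainment and the Lipschitz property.

At a minimizer, $\partial_x\log F=x^*e^Ux$ and $\partial_y\log F=y^*e^{-V}y$. Wherever $\Theta$ is differentiable, Lemma \ref{ray} therefore yields
\[
\Theta'(t)=\sum_i\alpha_i\frac{\partial_{x_i}\partial_{y_i}F}{F}-n-\chi(w_t)
\ge\tr\rho\,e^{D_{w_t}}-n-\chi(w_t)=\tr\rho\,h(D_{w_t}).
\]
In particular, $\Theta$ is nondecreasing. The choice $w=0$ gives $\Theta(1-)\le n+\log\QP(\rho)$. Finally, $\QP(\rho)>0$ and
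\[
F(t\rho,X,Y)\ge\det X\det Y+t^n\QP(\rho)\ge(\det X\det Y)^{1-t}\bigl(t^n\QP(\rho)\bigr)^t,
\]
so $\Theta(0+)\ge0$.
\end{proof}

We also need an auxiliary estimate which disposes of operators of large norm.

\begin{lemma}\label{slack}
There is an absolute constant $0<\gamma\le1/2$ such that every separable doubly stochastic $\rho$ satisfies $\log\QP(\rho)\ge-n+\gamma\|\rho\|_2^2$.
\end{lemma}

\begin{proof}
Assume that $\rho$ is regular, and put $d=\|\rho\|_2^2$. Separability gives $\rho\preceq(\tr_2\rho)\otimes I=I$. Let $0<t\le t_0$, where $t_0$ is a small absolute constant, and let $z=t/(1-t)^2$. Then
\[
F\bigl(t\rho_w,(1-t)I,(1-t)I\bigr)=(1-t)^{2n}F(z\rho_w,I,I).
\]

\emph{Step 1: a Gaussian representation.}
Identify $x\otimes y$ with the matrix $xy^\top$. If $Z$ is a circular complex Gaussian matrix with covariance $\sigma$, then
\begin{equation}\label{gauss}
F(\sigma,X,Y)=\Ex\det\begin{pmatrix}X&iZ\\ iZ^*&Y^\top\end{pmatrix}.
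\end{equation}
For separable $\sigma$, this follows from the Cauchy--Binet formula and \eqref{cov}. It extends to every $\sigma\succeq0$, since both sides are polynomials in $\sigma$.

Take $\sigma=z\rho$ and $X=Y=I$, and put
\[
\psi(Z)=\log\det(I+ZZ^*),\quad G_1=(I+ZZ^*)^{-1},\quad
G_2^\top=(I+Z^*Z)^{-1},\quad W=G_1Z.
\]
The inverse of the block matrix in \eqref{gauss} is the contraction
$\left(\begin{smallmatrix}G_1&-iW\\-iW^*&G_2^\top\end{smallmatrix}\right)$.
Hence $d\psi[\Delta]=2\re\langle W,\Delta\rangle$ and $|d^2\psi[\Delta,\Delta]|\le2\|\Delta\|_2^2$.

For the rest of the proof, $\Ex$ refers to the Gaussian law reweighted by $e^\psi$ and normalized. By \eqref{gauss}, the gradients of $\log F$ in $X$, $Y$ and $\sigma$ are
\[
g_1=\Ex G_1,\qquad g_2=\Ex G_2,\qquad M=\Ex[G_1\otimes G_2]+\Cov(W),
\]
where we used $\Ex W=0$. Differentiating \eqref{cov} gives the first two identities below. Differentiating along $Z\mapsto(I+u\Lambda)Z$ gives the third, for any operator $\Lambda$ on $\C^n\otimes\C^n$:
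\begin{equation}\label{ward}
g_1+z\tr_2(\rho M)=I,\quad g_2+z\tr_1(\rho M)=I,\quad
\Ex\re\langle W,\Lambda Z\rangle=z\re\tr(M\Lambda\rho).
\end{equation}

\emph{Step 2: covariance bounds.}
Write $Z=\sqrt z\,\rho^{1/2}\xi$. The density of $\xi$ is proportional to $\exp(-\|\xi\|^2+\psi)$, whose potential has Hessian at least $2-2z\ge1$. The Brascamp--Lieb variance inequality \cite{BL} thus gives $\operatorname{Var}f\le\Ex\|\nabla_\xi f\|^2$ for real $f$. If a matrix-valued function $\Phi(Z)$ has differential $\Delta\mapsto\Lambda_1\Delta+\Lambda_2\overline\Delta$, it follows that
\[
\Cov(\Phi)\preceq2z\,\Ex\bigl[\Lambda_1\rho\Lambda_1^*+\Lambda_2\overline\rho\Lambda_2^*\bigr].
\]
For $\Phi=Z$, which has mean zero, we get $\Cov(Z)\preceq2z\rho$. Hence $\Ex ZZ^*$ and $\Ex Z^*Z$ are at most $2zI$, so $g_j\succeq(1-2z)I$. Since $(I-G_1)\otimes(I-G_2)\succeq0$, also $M\succeq(1-4z)I$.

Next,
\[
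dW[\Delta]=G_1\Delta G_2^\top-W\Delta^*W,\qquad
dG_1[\Delta]=-G_1\Delta W^*-W\Delta^*G_1.
\]
Moreover $\Ex\|(I\otimes\overline W)\rho\|_2^2\le2zd$, because $W^*W\preceq Z^*Z$. With the symmetric computation for $G_2$, we obtain
\[
\|\Cov(W)\|_2\le4z\sqrt d,\qquad \|\Cov(G_j)\|_2\le Cz^{3/2}\sqrt d.
\]
Put $M_0=M-g_1\otimes g_2$. The difference $M_0-\Cov(W)$ is the cross-covariance of $G_1$ and $G_2$. By Cauchy--Schwarz, its Hilbert--Schmidt norm is at most $Cz^{3/2}\sqrt d$. On the other hand, \eqref{ward} with $\Lambda=\rho$ gives
\[
\tr\rho\Cov(W)\ge\frac{(\Ex\re\langle W,\rho Z\rangle)^2}{\Ex\langle Z,\rho Z\rangle}
\ge\frac{(z(1-4z)d)^2}{2zd}.
\]
Consequently,
\begin{equation}\label{M0}
\|M_0\|_2\le Cz\sqrt d,\qquad \tr\rho M_0\ge zd/2-Cz^{3/2}d.
\end{equation}

\emph{Step 3: the value at $w=0$.}
Put $g_j'=g_j-(1-t)I$ and $M'=M-(1-t)^2I$. The first identity in \eqref{ward} becomes
\[
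g_1'=-z\bigl[(1-t)g_1'+\tr_2\bigl(\rho(I\otimes g_2')\bigr)g_1+\tr_2(\rho M_0)\bigr].
\]
The map $V\mapsto\tr_2(\rho(I\otimes V))$ is a Hilbert--Schmidt contraction, since $\tr\rho D_w^2\ge0$ for all $w$. Also $\|\tr_2(\rho M_0)\|_2\le\|M_0\|_2$, since $\tr_2\rho^2\preceq I$. Together with the analogous equation for $g_2'$, this gives
\begin{equation}\label{Mp}
\|g_1'\|_2+\|g_2'\|_2\le Cz^2\sqrt d,\qquad \|M'\rho^{1/2}\|_2\le Cz\sqrt d.
\end{equation}
Let $m=\tr\rho M'$. Taking traces in \eqref{ward} gives $\tr g_j'=-zm$, and so
\[
\bigl(1+2z(1-t)\bigr)m=\tr\rho(g_1'\otimes g_2')+\tr\rho M_0.
\]
By \eqref{M0} and \eqref{Mp}, $m\ge zd/4$. The function
\[
\phi(z)=\log F(z\rho,I,I)+2n\log(1-t)+nt
\]
satisfies $\phi(0)=0$ and $\phi'(z)=m$. Thus $\phi(z)\ge z^2d/8$.

\emph{Step 4: the value at the minimizer.}
Let $w=w_t$, $\Lambda=e^{D_w/2}-I$ and $\cE=\tr\rho h(D_w)$. By Jensen's inequality and \eqref{ward},
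\begin{align*}
\log\frac{F(z\rho_w,I,I)}{F(z\rho,I,I)}
&\ge\Ex[\psi(Z+\Lambda Z)-\psi(Z)]
\ge2z\re\tr(M\Lambda\rho)-2z\tr\rho\Lambda^2\\
&\ge t\chi(w)-Cz^2\sqrt{d\cE}-2z\cE.
\end{align*}
The last step uses $2\Lambda\succeq D_w$, \eqref{h} and \eqref{Mp}. Hence, for almost every $t\le t_0$,
\[
\Theta(t)\ge z^2d/16-C\cE\ge z^2d/16-C\Theta'(t).
\]
Integrating over $[t_0/2,t_0]$ gives $\Theta(t_0)\ge cd$, and Lemma \ref{interp} finishes the proof.
\end{proof}

\subsection{Compression along a product vector}\label{sec:comp}
In this subsection, $\tau,A,B\succeq0$ satisfy
\begin{equation}\label{norm}
\tr_2\tau+A=I,\qquad \tr_1\tau+B=I.
\end{equation}
The operator $\tau$ need not be separable. Put $s=\tr A=\tr B$, and fix $d\ge\max(1,\|\tau\|_2^2)$. We assume that $\varepsilon$ is smaller than a suitable absolute constant, and set
\[
\delta=\varepsilon/d,\qquad \zeta=\varepsilon\delta.
\]
Define a quadratic and a nonlinear energy by
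\begin{align*}
E(w)&=\tr\tau D_w^2+\tr AU^2+\tr BV^2,\\
\cE(w)&=\tr\tau h(D_w)+\tr Ah(U)+\tr Bh(-V).
\end{align*}
Let $T(U)=\tr_1(\tau(U\otimes I))$, and let $\cS(U,V)=(T^*V,TU)$. The operator $\cS$ is self-adjoint on the real Hilbert space of Hermitian pairs, and
\[
E(w)=\langle w,(I-\cS)w\rangle,\qquad \tr\cS^2=2\|\tau\|_2^2.
\]

To a pair $(x,y)$ of unit vectors we attach $p=T^*(yy^*)$, $q=T(xx^*)$, and
\begin{gather*}
\theta=x^*px=y^*qy,\qquad \ell(w)=\tr pU-\tr qV,\qquad
r=\sup_w\bigl(2\ell(w)-E(w)\bigr),\\
Q(w)=\min_{u\in\mathbb R}\bigl\{\tr p(U-uI)^2+\tr q(V-uI)^2+(x^*Ax+y^*By)u^2\bigr\}.
\end{gather*}
Then $Q$ is a nonnegative quadratic form, and $\ell^2\le rE$ when $r$ is finite. We call the pair \emph{good} if
\[
\|p\|\le\zeta,\qquad \|q\|\le\zeta,\qquad Q\le\zeta E.
\]

Let $\tau',A',B'$ be the compressions to $x^\perp\otimes y^\perp$, $x^\perp$, $y^\perp$, and let $E',\cE'$ be the corresponding energies. We extend Hermitian pairs on $x^\perp,y^\perp$ by zero unless stated otherwise. For such pairs, \eqref{norm} gives
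\begin{equation}\label{lin}
\begin{aligned}
\tr\tau'+\tr A'+\tr B'&=\tr\tau+2s-2+\theta,\\
\tr\tau'D_w+\tr A'U-\tr B'V&=\chi(w)-\ell(w).
\end{aligned}
\end{equation}
So $\ell$ is the defect in the normalization after compression. The next lemma says that correcting this defect costs about $r/2$. It needs no spectral gap for $\cS$.

\begin{lemma}\label{cost}
Suppose that $(x,y)$ is good and $r\le\delta^3$. Then every Hermitian pair $w$ on $x^\perp,y^\perp$ satisfies
\[
|\ell(w)|\le(1-7\varepsilon)\cE'(w)+\bigl(\tfrac12+C_1\varepsilon\bigr)r,
\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{Step 1: two bounds by $E'$.}
Let $m_1$ be the spectral measure of $U$ on $x^\perp$ weighted by $p$, plus an atom of mass $y^*By$ at $0$. Define $m_2$ in the same way from $V$, $q$ and $x^*Ax$. Both measures have mass $1-\theta$, and $\ell(w)=\int u\,d(m_1-m_2)$.

Let $u_0$ be the mean of $m_1+m_2$, and put $\widehat w=(U+u_0xx^*,V+u_0yy^*)$. Then
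\[
\ell(\widehat w)=\ell(w),\qquad
Q(\widehat w)=\int(u-u_0)^2\,d(m_1+m_2),\qquad
E(\widehat w)=E'(w)+Q(\widehat w).
\]
Goodness implies $E(\widehat w)\le E'(w)/(1-\zeta)$. Hence
\begin{equation}\label{l1}
\ell(w)^2\le rE'(w)/(1-\zeta).
\end{equation}
If $m_1+m_2$ is supported on $\{0,1\}$ or on $\{0,-1\}$, with masses $a_0$ and $a_1$, then $Q(\widehat w)=a_0a_1/(a_0+a_1)$. In that case we also have
\begin{equation}\label{l2}
|\ell(w)|\le\min(a_0,a_1)\le2Q(\widehat w)\le4\zeta E'(w).
\end{equation}

\emph{Step 2: small energy forces a clustered spectrum.}
Let $\Sigma$ consist of $0$ and the eigenvalues of $U$ and $V$. By the spectral theorem, there are weights $m(u,v)\ge0$ on $\Sigma^2$ such that
\begin{equation}\label{spec}
\cE'(w)=\sum m(u,v)h(u-v),\qquad
E'(f(w))=\sum m(u,v)\bigl(f(u)-f(v)\bigr)^2
\end{equation}
whenever $f(0)=0$. Here $f(w)=(f(U),f(V))$.

Suppose that $\cE'(w)\le c_1\delta^2$, with $c_1$ a small absolute constant. Choose a maximal $2\delta$-separated subset of $\Sigma$ containing $0$. For each of its nonzero points $u_j$, let
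\[
f_j(u)=\max(0,1-|u-u_j|/\delta),\qquad w_j=f_j(w).
\]
The $w_j$ are mutually orthogonal, and $\|w_j\|_2\ge1$. By \eqref{h} and \eqref{spec},
\[
(1-\zeta)\|w_j\|_2^2-\langle w_j,\cS w_j\rangle\le E'(w_j)\le C\delta^{-2}\cE'(w)\le\tfrac14.
\]
The first inequality holds because $\tr_2\tau'+A'$ and $\tr_1\tau'+B'$ are compressions of $I-p$ and $I-q$. Thus $\langle w_j,\cS w_j\rangle\ge\frac12\|w_j\|_2^2$, and there are at most $4\tr\cS^2\le8d$ such points. It follows that the $\delta$-neighbourhood $\Omega$ of $\Sigma$ has length at most $Cd\delta=C\varepsilon$.

\emph{Step 3: splitting $w$.}
Keep the assumption of Step 2. Put
\[
f_t(u)=\mathbf 1_{u>t}-\mathbf 1_{0>t},\qquad f=\int_\Omega f_t\,dt,
\]
so that $w=f(w)+\int_{\mathbb R\setminus\Omega}f_t(w)\,dt$. Since $|f(u)-f(v)|\le\min(|u-v|,C\varepsilon)$, we get from \eqref{h} and \eqref{spec}
\[
E'(f(w))\le2(1+C\varepsilon)\cE'(w).
\]
A level $t\notin\Omega$ separates two points of $\Sigma$ only if their distance is at least $\delta$. Therefore
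\[
\int_{\mathbb R\setminus\Omega}E'(f_t(w))\,dt
\le\sum_{|u-v|\ge\delta}m(u,v)|u-v|\le C\delta^{-1}\cE'(w).
\]
Apply \eqref{l1} to $f(w)$ and \eqref{l2} to each $f_t(w)$. The result is
\begin{equation}\label{l3}
|\ell(w)|\le\sqrt{2(1+C\varepsilon)\,r\,\cE'(w)}+C\varepsilon\,\cE'(w).
\end{equation}
The arithmetic--geometric mean inequality now gives the lemma when $\cE'(w)\le c_1\delta^2$.

Finally, the functions $(1-7\varepsilon)\cE'\pm\ell$ are convex and vanish at $0$. By \eqref{l3} and $r\le\delta^3$, they are nonnegative where $\cE'=c_1\delta^2$. Convexity along rays shows that they are nonnegative where $\cE'>c_1\delta^2$.
\end{proof}

We now average over the terms of a separable operator. A subscript $i$ refers to the pair $(x_i,y_i)$. Part (ii) below is the analogue of Foster's theorem, and its term $-1$ is the source of the factor $\sqrt n$.

\begin{lemma}\label{foster}
Let $\rho$ be as in \eqref{sep}, with $\rho\preceq(1+2\varepsilon)\tau$, and suppose that $s>0$.
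\begin{itemize}
\item[(i)] The sum of the $\alpha_i$ over the pairs which are not good is at most $Cd/\zeta^2$.
\item[(ii)] All the $r_i$ are finite, and
\[
\sum_i\alpha_ir_i\le(1+2\varepsilon)\Bigl(2\|\tau\|_2^2-1+\frac{\|A\|_2^2+\|B\|_2^2}{s}\Bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Both partial traces of $\rho$ are at most $2I$.

(i) For Hermitian $U$,
\[
\sum_i\alpha_i(\tr p_iU)^2=\sum_i\alpha_i\bigl(y_i^*T(U)y_i\bigr)^2\le2\|TU\|_2^2.
\]
Summing over an orthonormal basis, and arguing likewise for $q_i$, we get
\begin{equation}\label{pq}
\sum_i\alpha_i\bigl(\|p_i\|_2^2+\|q_i\|_2^2\bigr)\le4d.
\end{equation}

We claim that $\sum_i\alpha_iQ_i\le CE$. For a pair $(x,y)$, take $u=x^*Ux$ in the definition of $Q$. The identity $x\otimes(uI-V)=D_w(x\otimes I)-((U-uI)x)\otimes I$ and \eqref{norm} give
\[
\tr q(V-uI)^2+u^2x^*Ax\le2x^*\bigl(\tr_2(D_w\tau D_w)+UAU\bigr)x+2\|(U-uI)x\|^2.
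\]
The symmetric estimate for $p$ and $B$ holds with the same $u$. Moreover,
\[
\|(U-uI)x\|^2+\|(V-uI)y\|^2=\|D_w(x\otimes y)\|^2.
\]
Summation yields $\sum_i\alpha_iQ_i(w)\le4E(w)+4\tr\tau D_w^2+2\tr\rho D_w^2\le CE(w)$, as claimed. In particular, every $Q_i$ vanishes on the kernel of $E$.

Let $\mathcal N$ be the span of the eigenvectors of $\cS$ with eigenvalue greater than $1/2$. Its dimension is at most $8d$. Let $\nu_i$ be the trace of $Q_i$ with respect to $E$ on $\mathcal N/\ker E$. Then $\sum_i\alpha_i\nu_i\le Cd$, and $Q_i\le\nu_iE$ on $\mathcal N$. On $\mathcal N^\perp$, the choice $u=0$ gives $Q_i\le2\max(\|p_i\|,\|q_i\|)E$. The two subspaces are orthogonal for $E$. So the $i$-th pair is good if $\nu_i\le\zeta/2$ and $\|p_i\|,\|q_i\|\le\zeta/4$. Markov's inequality and \eqref{pq} prove (i).

(ii) Put $\Gamma(w)=\tr AU^2+\tr BV^2$. Let $w_j$ be an orthonormal eigenbasis of $\cS$, with eigenvalues $\sigma_j\le1$. Since
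\[
\ell_i(w)=-\langle x_i\otimes y_i,D_{\cS w}(x_i\otimes y_i)\rangle,
\]
we have
\[
\sum_i\alpha_i\ell_i(w_j)^2\le\tr\rho D_{\cS w_j}^2
\le(1+2\varepsilon)\sigma_j^2\bigl(1-\sigma_j-\Gamma(w_j)\bigr).
\]
Hence $\ell_i(w_j)=0$ if $\sigma_j=1$, and $r_i=\sum_{\sigma_j<1}\ell_i(w_j)^2/(1-\sigma_j)$. It follows that
\[
\sum_i\alpha_ir_i\le(1+2\varepsilon)\sum_{\sigma_j<1}
\Bigl(\sigma_j^2-\frac{\Gamma(\cS w_j)}{E(w_j)}\Bigr).
\]
If $1$ is an eigenvalue, the sum is at most $2\|\tau\|_2^2-1$, and we are done. Otherwise $E$ is positive definite, and the subtracted terms add up to the trace of $\Gamma\circ\cS$ with respect to $E$. This trace is at least the quotient of the two forms at $w=(I,I)$, which is
\[
\frac{\tr A(I-A)^2+\tr B(I-B)^2}{2s}\ge1-\frac{\|A\|_2^2+\|B\|_2^2}{s}.\qedhere
\]
\end{proof}

\subsection{An extremal problem}
Fix a sufficiently large integer $N$, and set
\[
L=\log N,\quad \varepsilon=L^{-3},\quad \lambda=L^{-23},\quad \mu=L^2,\quad
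S=\mu/\lambda=L^{25},\quad n_0=\lceil L^{28}\rceil.
\]
We consider dimensions $n_0\le n\le N$, and write $\kappa=1-\mu/n$ and $k(u)=u-1-\log u\ge0$. For a state $\bs=(\rho,X,Y)$ of dimension $n$, define
\[
a=\frac nSX,\qquad b=\frac nSY,\qquad K=\frac\mu n\bigl(\tr k(a)+\tr k(b)\bigr),
\]
and
\begin{equation}\label{J}
\begin{aligned}
J_n(\bs)&=\tr\rho+\tr X+\tr Y-2n-\varepsilon\|\rho\|_2-K\\
&=\tr\rho^\flat+(1-\lambda)(\tr X+\tr Y)+\frac\mu n\log(\det a\det b)+2\mu-2n.
\end{aligned}
\end{equation}
If $X$ or $Y$ is singular, then $K=\infty$ and $J_n=-\infty$. The term $\varepsilon\|\rho\|_2$ will make the $\theta_i$ small, and $K$ will keep $X$ and $Y$ close to scalar matrices. Put
\[
\Psi_n(\bs)=\inf_w\bigl\{J_n(\bs_w)-\chi(w)\bigr\}.
\]
We call $\bs$ \emph{balanced} if the triple
\begin{equation}\label{triple}
\tau=\frac{\rho^\flat}{\kappa},\qquad A=\frac{1-\lambda}{\kappa}X,\qquad B=\frac{1-\lambda}{\kappa}Y
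\end{equation}
satisfies \eqref{norm}. By Lemma \ref{pen}, this is the first-order condition for the infimum to be attained at $w=0$. The balanced states form a compact set, which contains a state with $\rho=0$ and $X,Y\succ0$. For a balanced state we use the notation of Section \ref{sec:comp}.

\begin{lemma}\label{apriori}
Every balanced state satisfies $F(\bs)>0$ and
\[
\log F(\bs)-J_n(\bs)\ge\tfrac12K+\tfrac\gamma2\|\rho\|_2-\log n-C.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor s\rfloor+1$. On $(\C^n\oplus\C^m)^{\otimes2}$, consider the separable operator
\[
\widehat\rho=\frac\rho\kappa+\frac1mA\otimes I_m+\frac1mI_m\otimes B+\frac{m-s}{m^2}I_m\otimes I_m.
\]
Replacing $\rho/\kappa$ by $\tau$ gives a doubly stochastic operator $\widehat\tau$, with $\widehat\rho/2\preceq\widehat\tau\preceq\widehat\rho$.

For $\eta>0$, Theorem \ref{scaling} provides $w$ such that $(\widehat\rho+\eta I)_w$ is doubly stochastic. Put $\widehat\cE=\tr\widehat\rho\,h(D_w)$. The inequality $n+m\ge\tr\widehat\tau e^{D_w}$ gives $-\chi(w)\ge\widehat\cE/2$. By \eqref{pen1},
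\[
\|(\widehat\rho+\eta I)_w\|_2\ge\|\widehat\rho_w\|_2\ge\tfrac12\|\rho\|_2-\widehat\cE.
\]
We apply Lemma \ref{slack}, use $u^2\ge u-1$ and $\gamma\le1/2$, and let $\eta\to0$. This gives
\begin{equation}\label{hat}
\log\QP(\widehat\rho)\ge-n-m+\tfrac\gamma2\|\rho\|_2-1.
\end{equation}

Let $F_j$ be the part of $F(\rho/\kappa,A,B)$ of degree $j$ in $A$. Put $u=\kappa/(1-\lambda)$ and $v=u^2/\kappa$, so that $|u-1|\le2\lambda$ and $1/2\le v\le2$. Homogeneity gives $F(\bs)=\kappa^n\sum_jF_jv^j$.

We compute $\QP(\widehat\rho)=F(\widehat\rho,0,0)$ from the exponential formula for $F$, using one scalar variable for each added block. Each of these two variables must be differentiated $m$ times. Hence
\[
\QP(\widehat\rho)=\Bigl(\frac{m!}{m^m}\Bigr)^2\sum_{j\le m}F_j\frac{(m-s)^{m-j}}{(m-j)!}
\le Cm\,e^{-2m}v^{-m}\kappa^{-n}F(\bs).
\]
Here we used Stirling's formula, $m-s\le1$, and $v^{m-j}/(m-j)!\le e^2$. On the other hand,
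\[
J_n(\bs)=\kappa(n-s)+2us-2n-K.
\]
Combining these with \eqref{hat}, we find that $F(\bs)>0$ and
\[
\log F(\bs)-J_n(\bs)\ge K+\tfrac\gamma2\|\rho\|_2-\log n-C-(n-s)k(\kappa)-2s\,k(u).
\]
Now $nk(\kappa)\le\mu^2/n\le1$ and $k(u)\le C\lambda^2$. Since $a\preceq2k(a)+2I$, we also have $\lambda s\le C(K+\mu)$. Thus $2s\,k(u)\le K/2+1$, and the lemma follows.
\end{proof}

By Lemma \ref{apriori}, $Fe^{-J_n}$ is continuous at every balanced state, with values in $(0,\infty]$. Let $c_n$ be its minimum over the balanced states. Then
\begin{equation}\label{base}
c_n\ge c/n.
\end{equation}

\begin{lemma}\label{all}
Every state with $X,Y\succ0$ satisfies $F(\bs)\ge c_ne^{\Psi_n(\bs)}$.
\end{lemma}

\begin{proof}
We may assume that $\Psi_n(\bs)$ is finite. Let $w_j$ be a minimizing sequence, and write $\bs^j=\bs_{w_j}=(\rho_j,X_j,Y_j)$. For every $w$,
\[
J_n((\bs^j)_w)-\chi(w)-J_n(\bs^j)\ge-o(1).
\]
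The determinant terms contribute exactly $\mu\chi(w)/n$ to the left side. The choice $w=(-I,0)$ gives
\[
(1-e^{-1})\bigl(\tr\rho_j^\flat+(1-\lambda)\tr X_j\bigr)\le n+o(1),
\]
and $w=(0,I)$ bounds $Y_j$. So a subsequence of $\bs^j$ converges. Passing to the limit in the first inequality and differentiating at $w=0$ shows that the limit state is balanced. Therefore
\[
F(\bs)e^{-\Psi_n(\bs)}=\lim_jF(\bs^j)e^{-J_n(\bs^j)}\ge c_n.\qedhere
\]
\end{proof}

The following recursion is the main step of the proof.

\begin{prop}\label{step}
If $n_0<n\le N$ and $c_n\le N$, then
\[
\log c_n\ge\log c_{n-1}+\frac1n\Bigl(\frac12-\frac CL\Bigr).
\]
\end{prop}

\begin{proof}
Let $\bs=(\rho,X,Y)$ be a balanced state attaining $c_n$. Then $X,Y\succ0$. Fix a decomposition \eqref{sep} of $\rho$.

\emph{Step 1: the size of the minimizer.}
Lemma \ref{apriori} gives $K\le CL$ and $\|\rho\|_2\le CL$. By Jensen's inequality, $k(\tr a/n)\le K/\mu\le C/L$, and likewise for $b$. Hence
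\[
\tr a,\ \tr b\le2n,\qquad S/2\le s\le2S,\qquad
n/2\le\sum_i\alpha_i=\kappa(n-s)+\varepsilon\|\rho\|_2\le n.
\]
The matrix $A$ is a multiple of $a$, with $A\preceq I$ and $A\preceq(2S/n)a$. The eigenvalues of $a$ up to $4$ contribute at most $8Ss/n$ to $\|A\|_2^2$. The others contribute at most $C(S/n)\tr k(a)\le CS/L$. The same holds for $B$, so
\begin{equation}\label{flat}
\|A\|_2^2+\|B\|_2^2\le Cs/L.
\end{equation}
We have $\kappa\tau\preceq\rho\preceq(1+2\varepsilon)\tau$. Thus Section \ref{sec:comp} applies with $d=CL^2$. Then $\delta$ is of order $L^{-5}$, and $\zeta$ is of order $L^{-8}$.

\emph{Step 2: first-order conditions.}
Let $\bs(t)$, for small $t\ge0$, be one of the perturbations
\[
X\mapsto X+tx_ix_i^*,\qquad Y\mapsto Y+ty_iy_i^*,\qquad
\rho\mapsto\rho-t\,x_ix_i^*\otimes y_iy_i^*.
\]
Put $f_t(w)=J_n(\bs(t)_w)-\chi(w)$. By \eqref{pen2},
\[
f_0(w)\ge J_n(\bs)+\tfrac12\cE(w).
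\]
Since $A,B\succ0$, the function $\cE$ is coercive and vanishes only at $0$. The first two perturbations increase $f_t$. The third lowers it by at most $t(2+4\cE/\alpha_i)$, because $e^u\le2+2h(u)$. So the minimizers of $f_t$ tend to $0$ as $t\to0$, and
\[
\Psi_n(\bs(t))\ge J_n(\bs)+t\,\partial_tf_t(0)|_{t=0}-o(t).
\]
Lemma \ref{all} and the equality $F(\bs)=c_ne^{J_n(\bs)}$ now give
\begin{gather*}
\frac{\partial_{x_i}F}F\ge1-\lambda+\lambda\,x_i^*a^{-1}x_i,\qquad
\frac{\partial_{y_i}F}F\ge1-\lambda+\lambda\,y_i^*b^{-1}y_i,\\
\frac{\partial_{x_i}\partial_{y_i}F}F
\le1-\frac{\varepsilon}{\|\rho\|_2}\langle x_i\otimes y_i,\rho(x_i\otimes y_i)\rangle
\le1-\frac{\varepsilon\kappa\theta_i}{\|\rho\|_2}.
\end{gather*}
By Lemma \ref{ray}, these imply
\[
\frac{\varepsilon\kappa\theta_i}{\|\rho\|_2}
+\frac\lambda2\bigl(x_i^*a^{-1}x_i+y_i^*b^{-1}y_i\bigr)\le2\lambda.
\]
Thus, for every $i$,
\begin{equation}\label{small}
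\theta_i\le CL^{-19},\qquad x_i^*a^{-1}x_i+y_i^*b^{-1}y_i\le4.
\end{equation}
Let $\bs^i$ be the compression of $\bs$ along $(x_i,y_i)$. By \eqref{minor}, $F(\bs^i)\le F(\bs)$. Lemma \ref{all} in dimension $n-1$ therefore gives
\begin{equation}\label{rec}
\log c_n-\log c_{n-1}\ge\Psi_{n-1}(\bs^i)-J_n(\bs)\qquad\text{for every }i.
\end{equation}

\emph{Step 3: a lower bound for one compression.}
Let $\Pi$ be the projection onto $x_i^\perp\otimes y_i^\perp$. Put
\[
\sigma=\Pi\rho\Pi\ne0,\qquad e_i=\frac{\varepsilon}{\|\rho\|_2}\tr\rho^2(I-\Pi).
\]
Then $\sigma^\flat-\kappa\tau'=R_1-R_2$, where
\[
R_1=\frac{\varepsilon}{\|\rho\|_2}(\Pi\rho^2\Pi-\sigma^2),\qquad
R_2=\Bigl(\frac{\varepsilon}{\|\sigma\|_2}-\frac{\varepsilon}{\|\rho\|_2}\Bigr)\sigma^2.
\]
Both operators lie between $0$ and $\varepsilon\sigma$. Both have trace at most $e_i$; for $R_2$, use $\|\rho\|_2^2-\|\sigma\|_2^2\le2\tr\rho^2(I-\Pi)$. From $|1+u|\le2+h(u)$, \eqref{pen2} and $\sigma\succeq\kappa\tau'$, we obtain
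\begin{equation}\label{c1}
\tr\sigma_w-\varepsilon\|\sigma_w\|_2
\ge\kappa\tr\tau'(I+D_w)+\kappa(1-6\varepsilon)\tr\tau'h(D_w)-4e_i.
\end{equation}

The compression of $a$ to $x_i^\perp$ has determinant $(x_i^*a^{-1}x_i)\det a$. So, on passing from $\bs$ to $\bs^i$, the determinant term in \eqref{J} changes by $2\mu\log(1-1/n)+\omega_i$, where
\[
\omega_i=\frac{\mu}{n-1}\Bigl(\log x_i^*a^{-1}x_i+\log y_i^*b^{-1}y_i+\frac1n\log(\det a\det b)\Bigr).
\]
Put $\nu=\mu/(n(n-1))$. By \eqref{c1} and \eqref{lin},
\begin{multline*}
J_{n-1}((\bs^i)_w)-\chi(w)-J_n(\bs)\\
\ge\kappa\bigl(\theta_i-\ell_i(w)+(1-6\varepsilon)\cE'(w)\bigr)
+\nu\chi(w)+\omega_i-4e_i-C\mu/n^2.
\end{multline*}
By \eqref{h}, $|u|\le n^{-1/2}+C\sqrt n\,h(u)$. The second identity in \eqref{lin} then gives
\[
\chi(w)\ge\ell_i(w)-2\sqrt n-C\sqrt n\,\cE'(w).
\]
Since $\nu\sqrt n=o(\varepsilon)$, the preceding lower bound is at least
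\[
\kappa\theta_i+(\kappa-\nu)\bigl((1-7\varepsilon)\cE'(w)-\ell_i(w)\bigr)+\omega_i-4e_i-C\mu n^{-3/2}.
\]
Define
\[
\Delta_i=\kappa\theta_i-\bigl(\tfrac12+C_1\varepsilon\bigr)r_i+\omega_i-4e_i.
\]
If the $i$-th pair is good and $r_i\le\delta^3$, then Lemma \ref{cost} gives
\begin{equation}\label{gain}
\Psi_{n-1}(\bs^i)-J_n(\bs)\ge\Delta_i-\frac{C}{nL}.
\end{equation}

\emph{Step 4: the choice of the pair.}
We have $\sum_i\alpha_i\theta_i=\tr\rho\tau\ge\kappa\|\tau\|_2^2$ and $\sum_i\alpha_ie_i\le4\varepsilon\|\rho\|_2$.

To average $\omega_i$, write $\tr_2\rho=\kappa(I-A)+R$, where $R\succeq0$ and $\tr R=\varepsilon\|\rho\|_2\le1$. Jensen's inequality gives $\log x_i^*a^{-1}x_i\ge-x_i^*(\log a)x_i$. Hence
\[
\sum_i\alpha_i\Bigl(\log x_i^*a^{-1}x_i+\frac1n\tr\log a\Bigr)
\ge\kappa\tr(A\log a)-\tr(R\log a)+\frac{\tr R-\kappa s}{n}\tr\log a.
\]
The first term on the right is at least $-S$, because $u\log u\ge-1$. The second is at least $-\log(2n)$. The third is at least $-CS$, because $|\tr\log a|=|\tr a-n-\tr k(a)|\le Cn$. The same estimates hold for $b$, so
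\[
\sum_i\alpha_i\omega_i\ge-C\mu S/n\ge-C/L.
\]
Combine these bounds with Lemma \ref{foster}(ii) and \eqref{flat}. The terms in $\|\tau\|_2^2$ cancel up to $O(\varepsilon d)=O(1/L)$, and we are left with
\[
\sum_i\alpha_i\Delta_i\ge\frac12-\frac CL.
\]

By \eqref{small}, $\omega_i\le C\mu/n$, and therefore
\begin{equation}\label{upper}
\Delta_i\le CL^{-19}-r_i/2\qquad\text{for every }i.
\end{equation}
By Lemma \ref{foster}(i), the pairs which are not good have total weight at most $CL^{18}$. They thus contribute at most $C/L$ to the sum. As $\sum_i\alpha_i\le n$, some good pair satisfies
\[
\Delta_i\ge\frac1n\Bigl(\frac12-\frac CL\Bigr)>0.
\]
For this pair, \eqref{upper} forces $r_i\le CL^{-19}\le\delta^3$. The proposition now follows from \eqref{rec} and \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denote the dimension by $N$. Since $\beta(N)\ge e^{-N}$, we may assume that $N$ is large. By \eqref{base}, Proposition \ref{step} and induction on $n$,
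\[
\log c_n\ge-\log(Cn_0)+\Bigl(\frac12-\frac CL\Bigr)\sum_{n_0<j\le n}\frac1j
\qquad(n_0\le n\le N).
\]
Indeed, the right side is at most $\log N$, so the inequality is automatic when $c_n>N$. Consequently,
\begin{equation}\label{cN}
c_N\ge c\,\sqrt N\,n_0^{-3/2}\ge c\,\sqrt N\,L^{-42}.
\end{equation}

Let $\rho$ be regular. If $\|\rho\|_2>L$, then Lemma \ref{slack} already gives the required bound. Assume that $\|\rho\|_2\le L$, and put $\eta=S/N$ and $t=1-\eta$. Fix $w$, and consider the state $\bs=(t\rho_w,\eta I,\eta I)$. Up to unitary changes of basis, each scaling $\bs_{w'}$ has the form $(t\rho_{w''},\eta a,\eta b)$, with
\[
\chi(w'')=\chi(w)+\chi(w'),\qquad \log(\det a\det b)=\chi(w').
\]
Let $\cE=\tr\rho\,h(D_{w''})$. Substitution in \eqref{J} gives
\[
J_N(\bs_{w'})-\chi(w')+Nt-t\chi(w)
=t\bigl(\cE-\varepsilon\|\rho_{w''}\|_2\bigr)+(1-\lambda)\eta\bigl(\tr k(a)+\tr k(b)\bigr).
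\]
By \eqref{pen1}, $\|\rho_{w''}\|_2\le2L+2\cE$, so the right side is at least $-1$. Taking the infimum over $w'$ and applying Lemma \ref{all}, we get
\[
\log F(\bs)+Nt-t\chi(w)\ge\log c_N-1.
\]
Thus $\Theta(t)\ge\log c_N-1$. Lemma \ref{interp} and \eqref{cN} yield
\[
\QP(\rho)\ge c\,\sqrt N\,L^{-42}e^{-N}.
\]
Regular operators are dense among the separable doubly stochastic ones, so Stirling's formula gives the stated inequality. The limit follows from it and from $\beta(N)\le N!/N^N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\eta>0$, use Theorem \ref{scaling} to scale $\rho+\eta I$ to a doubly stochastic operator. That operator has capacity at most $1$, as the choice $X=I$ shows. Scaling multiplies $\QP$ and $\Capa$ by the same factor, and $\Capa$ is monotone. Hence
\[
\QP(\rho+\eta I)\ge\beta(n)\Capa(\rho+\eta I)\ge\beta(n)\Capa(\rho).
\]
Let $\eta\to0$ and apply Theorem \ref{main}.
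\end{proof}

\end{document}
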